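\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\calF}{{\mathcal F}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\sR}{{\mathbb R}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title[The free bi-Poisson process]{A short proof of existence and uniqueness\\ of the free bi-Poisson process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J25}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bryc and Weso{\l}owski \cite{BW07} that the free bi-Poisson process exists and is unique whenever $1+\eta\theta\geq0$. The formula for the conditional variance is restated as a product rule for the slope and the intercept of two adjacent chords of the trajectory. This rule is verified with a resolvent martingale, and it determines all mixed moments by lowering their degree.
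\end{abstract}
\maketitle

\section{Introduction}

We are concerned with square integrable processes $(X_t)_{t\geq0}$ normalized by
\begin{equation}\label{cov}
E(X_t)=0,\qquad E(X_sX_t)=\min\{s,t\}.
\end{equation}
Write $\calF_s=\sigma\{X_t:t\leq s\}$ and $\calG_{s,u}=\sigma\{X_t: t\leq s\text{ or }t\geq u\}$. For $0\leq s<u$, the chord through the points $(s,X_s)$ and $(u,X_u)$ is the line $t\mapsto A_{s,u}+tB_{s,u}$ with intercept and slope
\[
A_{s,u}=\frac{uX_s-sX_u}{u-s},\qquad B_{s,u}=\frac{X_u-X_s}{u-s}.
\]
Fix $\eta,\theta\in\sR$ and put
\[
c=1+\eta\theta .
\]
A \emph{free bi-Poisson process} is a process that satisfies \eqref{cov} and the next two conditions.

\begin{assumption}
Whenever $0\leq s<t<u$,
\begin{equation}\label{LR}
E(X_t|\calG_{s,u})=A_{s,u}+tB_{s,u}.
\end{equation}
\end{assumption}

\begin{assumption}
Whenever $0\leq s<t<u$,
\begin{equation}\label{QV}
\Var(X_t|\calG_{s,u})=\frac{(u-t)(t-s)}{u}\left(1+\eta A_{s,u}+\theta B_{s,u}-A_{s,u}B_{s,u}\right).
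\end{equation}
\end{assumption}

Bryc and Weso{\l}owski \cite[Theorems 2.5 and 3.1]{BW07} proved that for $c\geq0$ such a process exists, is unique in law, and is Markov with transition probabilities given by an explicit three-term recurrence. Their construction locates the supports by Stieltjes inversion and an analysis of atoms. It derives the Chapman--Kolmogorov equations from connection formulas for orthogonal polynomials, and it checks \eqref{QV} with the help of a computer. Their proof of uniqueness starts from an integrability theorem quoted from \cite{B85}.

Later work widened the range of parameters. Bryc, Matysiak and Weso{\l}owski \cite{BMW07} showed that conditions such as \eqref{QV} correspond to a $q$-commutation equation for the recurrence matrices of martingale polynomials, and this gives an operator method of verifying them. The constructions in \cite{BMW08,BMW11,BW10} rely on explicit descriptions of orthogonality measures and on identities for orthogonal polynomials, and \cite{BMW11} refers back to \cite{BW07} for the process considered here. For the free Meixner processes, which include the case $\eta=0$, Bryc \cite{B10} obtained the Chapman--Kolmogorov equations from a resolvent martingale that goes back to Biane \cite{Bi98}, and verified the martingale property by integrating explicit densities and adding the atoms.

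We keep the transition probabilities and the method of moments of \cite{BW07}, and we reach the Chapman--Kolmogorov equations by the route of \cite{B10}. However, we compute no densities, atoms or connection coefficients, we quote no integrability theorem, and we treat all $\eta,\theta$ with $c\geq 0$ at once. The main simplification is to use \eqref{QV} in the following form. It is the commutation equation of \cite{BMW07} for this case, written for the process itself instead of for matrices.

\begin{lemma}\label{L:chords}
For a square integrable process that satisfies \eqref{LR}, condition \eqref{QV} is equivalent to
\begin{equation}\label{BA}
E\big((B_{s,t}-\eta)(A_{t,u}-\theta)\,\big|\,\calG_{s,u}\big)=c,\qquad 0\leq s<t<u.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi=X_t-A_{s,u}-tB_{s,u}$. Then $B_{s,t}=B_{s,u}+\xi/(t-s)$ and $A_{t,u}=A_{s,u}+u\xi/(u-t)$. As $E(\xi|\calG_{s,u})=0$, the left side of \eqref{BA} equals
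\[
(B_{s,u}-\eta)(A_{s,u}-\theta)+\frac{u}{(u-t)(t-s)}\Var(X_t|\calG_{s,u}).
\]
It remains to note that $c-(B-\eta)(A-\theta)=1+\eta A+\theta B-AB$.
\end{proof}

Section \ref{S:exist} constructs a Markov process that satisfies \eqref{cov}, \eqref{LR} and \eqref{BA}. Section \ref{S:unique} shows that these conditions determine its law.

\section{Existence}\label{S:exist}

In this section $c\geq0$, and the state space is $S=\{x\in\sR:1+\eta x\geq0\}$.

\subsection{Transition probabilities}

For $0\leq s<t$ and $x\in S$, let $\gamma=\sqrt{(t-s)(1+\eta x)}$ and consider the Jacobi matrix
\[
J=J_{s,t}(x)=
\begin{pmatrix}
x&\gamma&&&\\
\gamma&\theta+\eta(t-s)&\sqrt{ct}&&\\
&\sqrt{ct}&\theta+\eta t&\sqrt{ct}&\\
&&\sqrt{ct}&\theta+\eta t&\ddots\\
&&&\ddots&\ddots
\end{pmatrix}.
\]
It is a bounded self-adjoint operator on the real space $\ell^2$ with basis $e_0,e_1,\dots$. Let $P_{s,t}(x,dy)$ be its spectral measure at $e_0$, so that
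\[
\int f(y)P_{s,t}(x,dy)=\langle e_0,f(J)e_0\rangle .
\]
This probability measure has mean $x$ and variance $\gamma^2$. Its support stays in a bounded set when $x$ and $t$ do. It is weakly continuous in $x$, hence measurable in $x$, because $J$ is norm continuous in $x$.

These are the transition probabilities of \cite{BW07}. Indeed, those are defined as the orthogonality measures of the polynomials given by $Q_0=1$, $Q_1=y-x$ and $yQ_n=Q_{n+1}+J_{n,n}Q_n+J_{n-1,n}^2Q_{n-1}$, and by induction $Q_n(J)e_0$ is a multiple of $e_n$.

To locate the support we use the classical factorization of a Jacobi matrix with spectrum in a half-line, compare \cite[Chapter I]{Ch78}.

\begin{lemma}\label{L:support}
$P_{s,t}(x,S)=1$ for every $x\in S$.
\end{lemma}

\begin{proof}
The diagonal entries of $I+\eta J$ are $1+\eta x$, $c+\eta^2(t-s)$, $c+\eta^2t$, $c+\eta^2t,\dots$. So for $v\in\ell^2$,
\[
\langle v,(I+\eta J)v\rangle=\big(\sqrt{1+\eta x}\,v_0+\eta\sqrt{t-s}\,v_1\big)^2+\sum_{n\geq1}\big(\sqrt c\,v_n+\eta\sqrt t\,v_{n+1}\big)^2\geq0.
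\]
Thus the spectrum of $J$ lies in $S$.
\end{proof}

For a real parameter $w>0$ define
\[
z_t=w+\theta+t\Big(\eta+\frac cw\Big),\qquad m_t(x)=\frac{w+\eta t}{z_t-x}.
\]
``For large $w$'' will mean for all $w$ above a threshold that can be chosen uniformly when the time and space variables stay in bounded sets. The functions $m_t$ determine measures in the following sense.
\begin{itemize}
\item[(D)] \emph{Fix $t$. If $\mu$ is a finite signed measure with compact support and $\int m_t\,d\mu=0$ for large $w$, then $\mu=0$.}
\end{itemize}
Indeed, $z_t$ is continuous in $w$ and tends to infinity with $w$, so $\int(z-y)^{-1}\mu(dy)=0$ for all large $z$. Expansion in powers of $1/z$ shows that all moments of $\mu$ vanish.

\begin{lemma}\label{L:mart}
If $0\leq s<t$ and $x\in S$, then for large $w$
\begin{equation}\label{mart}
\int m_t(y)P_{s,t}(x,dy)=m_s(x).
\end{equation}
\end{lemma}

\begin{proof}
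Let $r=\sqrt{ct}/w<1$ and $v=(w+\eta s,\gamma,\gamma r,\gamma r^2,\dots)\in\ell^2$. The coordinates of $(z_tI-J)v$ with indices $1$ and $n\geq2$ are
\[
\gamma\Big(-(w+\eta s)+\Big(w+\frac{ct}w+\eta s\Big)-\sqrt{ct}\,r\Big)=0,
\]
\[
v_{n-1}\Big(-\sqrt{ct}+\Big(w+\frac{ct}w\Big)r-\sqrt{ct}\,r^2\Big)=0.
\]
Since $z_t=z_s+(t-s)(\eta+c/w)$ and $(\eta+c/w)(w+\eta s)=1+\eta z_s$, the coordinate with index $0$ is
\[
(z_t-x)(w+\eta s)-(t-s)(1+\eta x)=(z_s-x)(w+\eta t).
\]
For large $w$ this number is not zero and $z_t>\|J\|$. Hence
\[
\langle e_0,(z_tI-J)^{-1}e_0\rangle=\frac{w+\eta s}{(z_s-x)(w+\eta t)},
\]
which is \eqref{mart}.
\end{proof}

\begin{proposition}\label{P:CK}
For $0\leq s<t<u$ and $x\in S$,
\[
P_{s,u}(x,\cdot)=\int_S P_{t,u}(y,\cdot)P_{s,t}(x,dy).
\]
\end{proposition}

\begin{proof}
By Lemmas \ref{L:support} and \ref{L:mart}, both sides are compactly supported probability measures that integrate $m_u$ to $m_s(x)$ for large $w$. Apply (D) to their difference.
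\end{proof}

\subsection{Conditional moments}

By Lemma \ref{L:support} and Proposition \ref{P:CK}, there is an $S$-valued Markov process that starts at $0$ and has transition probabilities $P_{s,t}(x,dy)$. Each of its one-dimensional distributions has compact support.

\begin{theorem}\label{T:exist}
If $1+\eta\theta\geq0$, then the Markov process $(X_t)$ with $X_0=0$ and transition probabilities $P_{s,t}(x,dy)$ satisfies \eqref{cov}, \eqref{LR} and \eqref{QV}.
\end{theorem}

\begin{proof}
The mean and variance of $P_{s,t}(x,dy)$ show that $(X_t)$ is a centered martingale with $E(X_t^2)=t$. This gives \eqref{cov}.

Put $M_t=m_t(X_t)$. By \eqref{mart}, on any bounded time interval $(M_t)$ is a bounded martingale for large $w$. It serves as a test function: if $Z$ is a polynomial in $X_s,X_t,X_u$, where $s<t<u$, then
\begin{equation}\label{test}
E(ZM_u|\calF_s)=0\ \text{ for large }w\quad\Longrightarrow\quad E(Z|\calG_{s,u})=0.
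\end{equation}
To see this, apply (D) to $\mu(\cdot)=E(Z;\,X_s\in\Gamma,\,X_u\in\cdot\,)$ for each Borel set $\Gamma$. We get $E(Z|X_s,X_u)=0$, and $E(Z|X_s,X_u)=E(Z|\calG_{s,u})$ by the Markov property.

The definition of $m_t$ says that $X_tM_t=z_tM_t-w-\eta t$. So for $s\leq t\leq u$,
\[
E(X_tM_u|\calF_s)=E(X_tM_t|\calF_s)=\big[(w+\theta)M_s-w\big]+t\big[(\eta+c/w)M_s-\eta\big].
\]
This is an affine function of $t$. It agrees with $E((A_{s,u}+tB_{s,u})M_u|\calF_s)$ at $t=s$ and at $t=u$, and therefore for all $t\in[s,u]$. By \eqref{test}, this proves \eqref{LR}.

Now compare the coefficients of these two affine functions. Since $E(M_u|\calF_s)=M_s$ and $E(B_{s,u}|\calF_s)=0$, we get
\begin{align}
E\big((A_{s,u}-\theta)M_u\,\big|\,\calF_s\big)&=w(M_s-1),\label{A}\\
E\big((B_{s,u}-\eta)(M_u-1)\,\big|\,\calF_s\big)&=\frac cw\,M_s.\label{B}
\end{align}
Use \eqref{A} on the interval $[t,u]$, and then \eqref{B} on the interval $[s,t]$:
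\begin{align*}
E\big((B_{s,t}-\eta)(A_{t,u}-\theta)M_u\,\big|\,\calF_s\big)
&=w\,E\big((B_{s,t}-\eta)(M_t-1)\,\big|\,\calF_s\big)\\
&=cM_s=E(cM_u|\calF_s).
\end{align*}
By \eqref{test} this gives \eqref{BA}, and Lemma \ref{L:chords} gives \eqref{QV}.
\end{proof}

\begin{remark}
The martingale $(M_t)$ is implicit in \cite{BW07}: the polynomials $p_n$ of that paper satisfy $\sum_n p_n(x;t)w^{-n}=(1+\theta/w)m_t(x)$. The idea of testing conditional moments against this generating function also comes from \cite{BW07}, and \eqref{A}, \eqref{B} take the place of the operators in \cite[Section 5]{BMW11}.
\end{remark}

\section{Uniqueness}\label{S:unique}

\begin{theorem}\label{T:unique}
Let $1+\eta\theta\geq0$. Every square integrable process $(X_t)_{t\geq0}$ that satisfies \eqref{cov}, \eqref{LR} and \eqref{QV} has the same finite dimensional distributions as the process in Theorem \ref{T:exist}. In particular, it is Markov with transition probabilities $P_{s,t}(x,dy)$.
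\end{theorem}

We will compare moments, so we need them to be finite. This is known, see \cite[Corollary 4]{B85} and \cite[Theorem 2.5]{BMW07}. We pass to one-sided conditional moments as in \cite{BW07}, and then give a direct argument by homogeneity.

\begin{lemma}\label{L:moments}
A process as in Theorem \ref{T:unique} is a martingale with finite moments of all orders.
\end{lemma}

\begin{proof}
By \eqref{cov}, $X_0=0$ and $E(B_{s,u}^2)=1/(u-s)$. So as $u\to\infty$ we have $B_{s,u}\to0$ and $A_{s,u}=X_s-sB_{s,u}\to X_s$ in $L_2$. By \eqref{LR} and \eqref{QV}, in $L_1$,
\begin{align*}
E(X_t-X_s|\calG_{s,u})&=(t-s)B_{s,u}\to0,\\
E((X_t-X_s)^2|\calG_{s,u})&=(t-s)^2B_{s,u}^2+\Var(X_t|\calG_{s,u})\to(t-s)(1+\eta X_s).
\end{align*}
Conditioning on $\calF_s$ shows that $(X_t)$ is a martingale with $E((X_t-X_s)^2|\calF_s)=(t-s)(1+\eta X_s)$.

Fix $t>0$ and let $U=X_t$, $V=X_{2t}$. The last formula, together with \eqref{LR} and \eqref{QV} at the times $0<t<2t$, gives
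\[
E((V-U)^2|U)=t(1+\eta U),\qquad E((2U-V)^2|V)=2t+\theta V.
\]
Suppose that $U,V\in L_p$ for some $p\geq2$, and let
\[
H(x,y)=|x|^{p-1}(y-x)^2+|y|^{p-1}(2x-y)^2.
\]
Both terms are non-negative, so we may condition them on $U$ and on $V$ respectively:
\[
E\,H(U,V)=t\,E\big(|U|^{p-1}(1+\eta U)\big)+E\big(|V|^{p-1}(2t+\theta V)\big)<\infty .
\]
The function $H$ is continuous, homogeneous of degree $p+1$, and positive away from the origin. Hence $H(x,y)\geq\delta(|x|+|y|)^{p+1}$ for some $\delta>0$, and $U,V\in L_{p+1}$. Induction from $p=2$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:unique}]
We show by induction on $n$ that the moments $E(X_{t_1}\cdots X_{t_n})$ are the same for all processes that satisfy the hypotheses with the given $\eta,\theta$. This is trivial for $n=0$, so let $n\geq1$.

These moments are continuous in $(t_1,\dots,t_n)$ by H\"older's inequality, because $E((X_t-X_s)^2)=|t-s|$ and, by Lemma \ref{L:moments}, $E|X_t|^p$ is finite and non-decreasing in $t$ for every $p\geq1$. So we may assume that $0=t_0<t_1<\dots<t_n$.

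Write $A_i=A_{t_{i-1},t_i}$ and $B_i=B_{t_{i-1},t_i}$. Since $X_{t_i}=A_i+t_iB_i$, it is enough to determine the expectation of each word $Z_1Z_2\cdots Z_n$ with $Z_i\in\{A_i,B_i\}$.
\begin{itemize}
\item If the word begins with $A_1$, its expectation is zero, since $A_1=X_0=0$.
\item If the word ends with $B_n$, its expectation is zero, since $(X_t)$ is a martingale.
\item Otherwise it begins with $B_1$ and ends with $A_n$, so it contains an adjacent pair $B_iA_{i+1}$. All other letters are $\calG_{t_{i-1},t_{i+1}}$-measurable. By \eqref{BA}, the expectation does not change when we replace
\[
B_iA_{i+1}\quad\text{by}\quad 1+\eta A_{i+1}+\theta B_i .
\]
The result is a polynomial of degree less than $n$ in $X_{t_1},\dots,X_{t_n}$, whose coefficients depend only on $\eta,\theta$ and the times. Its expectation is determined by the induction hypothesis.
\end{itemize}

Thus $(X_t)$ has the same mixed moments as the Markov process $(Y_t)$ from Theorem \ref{T:exist}. For each $t$ there is a constant $K$ with $|Y_t|\leq K$ almost surely. Then $E(X_t^{2n})\leq K^{2n}$ for all $n$, so $|X_t|\leq K$ almost surely. Compactly supported laws on $\sR^k$ with equal moments coincide, so the two processes have the same finite dimensional distributions.
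\end{proof}

\begin{remark}
The reduction of words by two boundary rules and one exchange rule is borrowed from the matrix solution of the totally asymmetric exclusion process by Derrida, Evans, Hakim and Pasquier \cite{DEHP}. That solution was linked to quadratic harnesses, including the bi-Poisson process, in \cite{BW17} by way of orthogonal martingale polynomials. Lemma \ref{L:chords} lets us apply the reduction directly to a process that is not yet known to be Markov or to have such polynomials.
\end{remark}

\end{document}
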